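# The Universality Spectrum: Consistency via Cocycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shelah's theorem that, for $\lambda=\lambda^{<\lambda}$, it is consistent that $2^\lambda$ is arbitrarily large while every class with a simple approximation family has $\lambda^{++}$ models of size $\lambda^+$ which jointly embed all its models of that size. Smoothness is not assumed. The applications to $T_{\rm feq}$ and to triangle-free graphs are proved in full.

## §0 Introduction

Let ${\rm univ}(\mu,T)$ be the least size of a family of models of $T$ of cardinality $\mu$ into whose members all models of $T$ of cardinality $\mu$ embed. If $T$ is countable and complete and $2^\lambda=\lambda^+$, a saturated model gives ${\rm univ}(\lambda^+,T)=1$. For larger $2^\lambda$, see [Sh175a] and [M] for consistency results, and [KjSh409] for obstructions in ZFC.

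The main theorem of Shelah [Sh457] (4.9 there, with 5.1–5.3) forces $2^\lambda$ to be large and ${\rm univ}(\lambda^+,T)\le\lambda^{++}$ for many theories at once. Džamonja and Shelah [DjSh614] point out that its statement and proof need corrections. They reprove it for smooth families, with an auxiliary forcing step when $\lambda>\aleph_0$. These two papers are the closest earlier work. For related results see [Th] on graphs omitting cliques, and [CDMMS] on successors of singular cardinals.

We keep Shelah's plan. Each model is enlarged to one which is saturated block by block. The saturated models are arranged along the branches of a tree with $\lambda^+$ nodes, and this is repeated $\lambda^{++}$ times.

The difficult step is the arrangement along the tree. In [Sh457] a condition approximates the tree of models and the maps onto its branches, so two conditions have to be reconciled at the nodes they use. Here the tree of models is not part of the forcing. A condition only matches points of the given models with one another, and the tree is read off afterwards. Two conditions which agree on their common branches are then compatible, so the chain condition reduces to a Δ-system argument. One extension step (2.2) yields completeness, density and the chain condition. It needs no smoothness, no niceness and no auxiliary forcing.

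In the applications we replace the special orderings of [Sh457] by ordinal labels on pairs. All amalgamations become free, and the case of $T_{\rm feq}$ becomes immediate.

The definitions are in §1, the gluing is in §2, the theorem is 3.3, and the applications are in §4. The repairs to the printed definitions are listed in 1.3A and 3.1A. Apart from textbook facts we quote only the iteration theorem 1.6.

## §1 Approximation families

**1.1 Notation:** Throughout, $\lambda=\lambda^{<\lambda}\ge\aleph_0$ and $S=\{\delta<\lambda^+:{\rm cf}\,\delta=\lambda\}$.

1) *Small* means of cardinality $<\lambda$. A *chain* is a weakly increasing sequence of length $<\lambda$, possibly empty. *Bound* means upper bound.

2) The $\xi$-th *block* of $\lambda^+$ is $[\lambda\xi,\lambda\xi+\lambda)$, and ${\rm bl}(x)$ is the index of the block of $x$. A map is *lawful* if it is injective and keeps each point in its block. Every small lawful map extends to a lawful permutation of $\lambda^+$.

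3) In a forcing, $p\le q$ means that $q$ is stronger. A forcing is *$\lambda$-complete* if every chain has a bound.

**1.2 Definition:** A *$\lambda$-approximation family* is a non-empty partially ordered set $K$ of structures with the following properties.

- **(A1)** Each $M\in K$ has a small universe $|M|\subseteq\lambda^+$, and $M\le N$ implies $|M|\subseteq|N|$. For each $\alpha<\lambda^+$, at most $\lambda$ members have universe inside $\alpha$.
- **(A2)** $K$ and its order are invariant under renaming by lawful maps. We write $hM$ for the copy of $M$ under $h$.
- **(A3)** For $\delta\in S$ there is a greatest $M'\le M$ with $|M'|\subseteq\delta$. It is denoted $M{\restriction}\delta$, and its universe is $|M|\cap\delta$.
- **(A4)** Let $s\subseteq S$ be small, and let $L_\delta\in K$ $(\delta\in s)$ satisfy $L_\delta=L_{\delta'}{\restriction}\delta$ for $\delta\le\delta'$. Let $C$ be a chain with $M{\restriction}\delta\le L_\delta$ for all $M\in C$ and $\delta\in s$. Then $C$ has a bound $N$ with $N{\restriction}\delta=L_\delta$ for all $\delta\in s$.
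- **(A5)** Let $M$ bound a chain $C$, let $h$ be lawful with domain $|C|=\bigcup_{M'\in C}|M'|$, and let $N$ bound $hC$. Then $h'M\le N'$ for some $N'\ge N$ and some lawful $h'\supseteq h$.
- **(A6)** For $M\in K$ and $\beta<\lambda^+$ there is $N\ge M$ with $\beta\in|N|$.

By (A3), restriction is monotone and commutes with lawful maps. By (A4) with $s=\emptyset$, chains have bounds.

**1.3 Definition:** An *ideal* is a downward closed $\Gamma\subseteq K$ in which every small subset has a bound. Put $\Gamma{\restriction}\delta=\{M\in\Gamma:|M|\subseteq\delta\}$.

$K_{\rm md}$ is the set of ideals $\Gamma$ whose members cover $\lambda^+$ and which have this extension property: if $M\in\Gamma$ and $M\le N\in K$, then $gN\in\Gamma$ for some lawful $g$ fixing $|M|$ pointwise.

**1.3A Remark:** The axioms come from [Sh457, 4.1]. In order, they are clauses (a), (b), (f); (g); (c); (d), (e)($\delta$); (i), (j); and (h). We adopt two repairs from [DjSh614]: restriction is monotone, and members of $K_{\rm md}$ are ideals. Unlike [DjSh614], we do not ask chains to have least upper bounds. The families of that paper satisfy (A4) and (A5), by taking unions.

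**1.4 Claim:** Let $\Gamma\in K_{\rm md}$, let $M$ bound a chain $C$, and let $h$ be lawful on $|C|$ with $hC\subseteq\Gamma$. Then $eM\in\Gamma$ for some lawful $e\supseteq h$.

*Proof:* Take $N\in\Gamma$ bounding $hC$, and then $h',N'$ as in (A5). Choose a lawful $g$ fixing $|N|$ with $gN'\in\Gamma$. Put $e=gh'$. $\square_{1.4}$

**1.5 Definition:** For $\lambda=\aleph_0$, a forcing is *good* if it is c.c.c. For $\lambda>\aleph_0$, it is *good* if it is $\lambda$-complete and player I has a winning strategy in the following game. This is the condition $*^\omega_\lambda$ of [Sh288, §1].

In move $n<\omega$, player II chooses conditions $p^n_\delta$ $(\delta\in S)$, with $p^n_\delta\ge q^{n-1}_\delta$ if $n>0$. Player I answers with conditions $q^n_\delta\ge p^n_\delta$ and a function $g_n$ which is regressive on the intersection of $S$ with a club.

Player I wins if there is a club $E$ with the following property. Whenever $\delta_1<\delta_2$ are in $E\cap S$ and $g_n(\delta_1)=g_n(\delta_2)$ for all $n$, the set $\{p^n_{\delta_1},p^n_{\delta_2}:n<\omega\}$ has a bound.

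**1.6 Theorem** ([Sh288, §1], [Sh546, §1]; classical for $\lambda=\aleph_0$)**:** Good forcings satisfy the $\lambda^+$-c.c., and a $(<\lambda)$-support iteration of good forcings is good.

**1.7 Convention:** To verify goodness, we let I repeat the conditions of II and *announce* an object $x_\delta$ for each $\delta\in S$.

This is allowed whenever there are sets $X_\varepsilon$ of size $\le\lambda$ with $x_\delta\in\bigcup_{\varepsilon<\delta}X_\varepsilon$. Indeed, code $X_\varepsilon$ injectively in the $\varepsilon$-th block, and let $g_n(\delta)$ be the least code of $x_\delta$. This is regressive on the club where $\lambda\delta=\delta$. Since ${\rm cf}\,\delta=\lambda$, player I may in particular announce small subsets of $\delta^k$, and members of $K$ with universe inside $\delta$.

For $\lambda=\aleph_0$, read each such argument with a single move. Fodor's lemma then gives the c.c.c.

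## §2 Gluing along a tree

For distinct $b,c\in{}^{\lambda^+}\lambda^+$ let $\Delta(b,c)=\lambda(\varepsilon+1)\in S$, where $\varepsilon$ is least with $b(\varepsilon)\ne c(\varepsilon)$. Put $\Delta(b,b)=\lambda^+$ and $M{\restriction}\lambda^+=M$. The $\xi$-th block lies below $\Delta(b,c)$ iff $b{\restriction}\xi=c{\restriction}\xi$. Hence $\Delta(b,d)\ge\min(\Delta(b,c),\Delta(c,d))$.

**2.1 Lemma:** Suppose that

- (A) $K$ is a $\lambda$-approximation family;
- (B) $B\subseteq{}^{\lambda^+}\lambda^+$, and $\Gamma_b\in K_{\rm md}$ for $b\in B$.

Then there is a forcing $\mathbb Q$ such that

- (a) $\mathbb Q$ is good and has size at most $(|B|+\lambda^+)^{<\lambda}$;
- (b) $\mathbb Q$ adds lawful permutations $h_b$ of $\lambda^+$ such that, for all $b,c\in B$,
$$(h_b\Gamma_b){\restriction}\Delta(b,c)=(h_c\Gamma_c){\restriction}\Delta(b,c).$$

*Proof:* Let $w\subseteq B$, and let $X_b\subseteq\lambda^+$ for $b\in w$. A *cocycle* on these sets is a family of lawful bijections
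$$f_{bc}:X_b\cap\Delta(b,c)\to X_c\cap\Delta(b,c)\qquad(b,c\in w)$$
with $f_{cd}f_{bc}\subseteq f_{bd}$. In particular $f_{bb}={\rm id}$ and $f_{cb}=f_{bc}^{-1}$. Cocycles are trivial in the following sense.

$\otimes$ *There are lawful maps $k_b$ on $X_b$ with $k_cf_{bc}\subseteq k_b$ for all $b,c\in w$. If every $X_b$ is $\lambda^+$, they can be taken to be permutations.*

To see this, choose for each proper initial segment $t$ of a member of $w$ some $d(t)\in w$ extending $t$. On the $\xi$-th block let $k_b=f_{b,d(b\restriction\xi)}$.

A condition $p\in\mathbb Q$ consists of

- a small set $w^p\subseteq B$;
- structures $M^p_b\in\Gamma_b$ for $b\in w^p$;
- a cocycle $\langle f^p_{bc}\rangle$ on the sets $|M^p_b|$, such that $f^p_{bc}(M^p_b{\restriction}\Delta(b,c))=M^p_c{\restriction}\Delta(b,c)$.

Put $p\le q$ iff $w^p\subseteq w^q$, and $M^p_b\le M^q_b$ and $f^p_{bc}\subseteq f^q_{bc}$ for all $b,c\in w^p$. Let $p{\restriction}v$ be the part of $p$ indexed by $w^p\cap v$. The bound on $|\mathbb Q|$ is clear. We establish four facts about $\mathbb Q$.

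**2.2 Fact:** Let $r\in\mathbb Q$, $c\in B\setminus w^r$ and $v=w^r\cup\{c\}$. Let $\mathcal C$ be a non-empty chain of conditions $q$ with $c\in w^q\subseteq v$ and $q{\restriction}w^r\le r$. Assume that

- ($\alpha$) $\bigcup_{q\in\mathcal C}w^q=v$, or
- ($\beta$) $\mathcal C$ has just one member.

Then there is a condition $r'$ with $w^{r'}=v$ and $r'{\restriction}w^r=r$, such that $f^q_{cb}\subseteq f^{r'}_{cb}$ for all $q\in\mathcal C$ and $b\in w^q\setminus\{c\}$. In case ($\alpha$), $r'$ can be chosen to bound $\mathcal C$.

*Proof:* Apply $\otimes$ to $r$. For $b\in w^r$ put
$$\delta_b=\Delta(c,b),\qquad L_b=k_b(M^r_b{\restriction}\delta_b).$$
If $\delta_b\le\delta_{b'}$, then $\delta_b\le\Delta(b,b')$, and so $L_b=L_{b'}{\restriction}\delta_b$.

Consider the maps $k_bf^q_{cb}$, for $q\in\mathcal C$ and $b\in w^q\setminus\{c\}$. They increase with $q$. For fixed $q$ they increase with $\delta_b$, since $\delta_b\le\delta_{b'}$ gives
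$$k_bf^q_{cb}=k_{b'}f^q_{bb'}f^q_{cb}\subseteq k_{b'}f^q_{cb'}.$$
So their union is a small lawful map. Extend it to a lawful permutation $k$. For $q,b$ as above,
$$k(M^q_c{\restriction}\delta_b)=k_b(M^q_b{\restriction}\delta_b)\le L_b.\tag{1}$$

Define a chain $C\subseteq\Gamma_c$. In case ($\alpha$) it consists of the $M^q_c$ for $q\in\mathcal C$. In case ($\beta$) it consists of the $M^q_c{\restriction}\delta_{b'}$ for $b'\in w^q\setminus\{c\}$. In both cases
$$(kM){\restriction}\delta_b\le L_b\qquad\text{for all }M\in C\text{ and }b\in w^r.$$
In case ($\alpha$), pass to a later member of $\mathcal C$ whose domain contains $b$, and use (1). In case ($\beta$), (1) gives $kM\le L_{b'}$ for the relevant $b'$, and $L_{b'}{\restriction}\delta_b\le L_b$.

By (A4), $kC$ has a bound $N$ with $N{\restriction}\delta_b=L_b$ for all $b\in w^r$. By 1.4 there is a lawful $e$ on $|N|$ such that $eN\in\Gamma_c$ and $ek$ is the identity on $|C|$.

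Extend $r$ to $r'$ by putting $M^{r'}_c=eN$ and $f^{r'}_{bc}=ek_b{\restriction}\delta_b$, with inverse $f^{r'}_{cb}$. If we write $k_c=e^{-1}$, every map $f^{r'}_{bb'}$ is $k_{b'}^{-1}k_b$ on its domain. So these maps form a cocycle and $r'$ is a condition.

The domain of $f^q_{cb}$ lies in $|C|$, and on it $f^{r'}_{bc}f^q_{cb}=ek={\rm id}$. Hence $f^q_{cb}\subseteq f^{r'}_{cb}$. Finally, $eN$ bounds $ekC=C$, which gives the last assertion. $\square_{2.2}$

**2.3 Fact:** 1) Let $\mathcal C$ be a chain in $\mathbb Q$ and $w=\bigcup_{q\in\mathcal C}w^q$. Suppose $w^r\subseteq w$, and $q{\restriction}w^r\le r$ for all $q\in\mathcal C$. Then $\mathcal C$ has a bound $r'$ with $w^{r'}=w$ and $r'{\restriction}w^r=r$. In particular, taking $r$ empty, $\mathbb Q$ is $\lambda$-complete.

2) Given $p$ and $M_b\in\Gamma_b$ for some of the $b\in w^p$, there is $q\ge p$ with $w^q=w^p$ and $M_b\le M^q_b$ for all these $b$.

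*Proof:* 1) Add the members $c$ of $w\setminus w^r$ to $r$ one at a time, taking unions at limits. At each step apply 2.2($\alpha$) to the members of $\mathcal C$ which mention $c$, restricted to the enlarged domain.

2) For a single $b$, apply 1) to the chain $\langle p\rangle$ and a condition with domain $\{b\}$ whose structure bounds $M_b$ and $M^p_b$. Repeat for the other $b$, using 1) at limits. $\square_{2.3}$

**2.4 Fact:** If $q{\restriction}w^r\le r$, then $q$ and $r$ are compatible.

*Proof:* List $w^q\setminus w^r$ as $\langle c_i:i<\theta\rangle$, and let $v_j=w^r\cup\{c_i:i<j\}$. We build an increasing sequence $\langle r_j:j\le\theta\rangle$ with $r_0=r$, $w^{r_j}=v_j$ and $q{\restriction}v_j\le r_j$.

At limits use 2.3(1). This suffices because the order is checked on pairs of indices. Given $r_j$, apply 2.2($\beta$) to $r_j$ and $q{\restriction}v_{j+1}$. Then use 2.3(2) to raise the structure at $c_j$ above $M^q_{c_j}$. In the end $r_\theta$ bounds $q$ and $r$. $\square_{2.4}$

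**2.5 Fact:** $\mathbb Q$ is good.

*Proof:* When II plays $\langle p_\delta:\delta\in S\rangle$, player I announces
$$u_\delta=w^{p_\delta}\cap\bigcup_{\varepsilon\in S\cap\delta}w^{p_\varepsilon}\qquad\text{and}\qquad\langle f^{p_\delta}_{bc}:b\ne c\text{ in }u_\delta\rangle .$$
This is allowed by 1.7. Indeed, $u_\delta$ is a small subset of a bounded part of the union, and for distinct $b,c$ there are only $\lambda$ small subsets of $\Delta(b,c)^2$.

Let $\delta_1<\delta_2$ always receive equal announcements. Let $\mathcal C_\ell$ be the chain played at $\delta_\ell$, let $w_\ell$ be the union of its domains, and let $u=w_1\cap w_2$. For distinct $b,c\in u$, both lie in $u_{\delta_2}$ from some move on. From then on the two chains have the same $f_{bc}$.

By 2.3, $\mathcal C_1$ has a bound $r$ with domain $w_1$ such that, for each $b\in u$, $M^r_b$ also bounds the structures at $b$ in $\mathcal C_2$. Hence $p{\restriction}u\le r{\restriction}u$ for all $p\in\mathcal C_2$. By 2.3(1), $\mathcal C_2$ has a bound $q$ with domain $w_2$ and $q{\restriction}u=r{\restriction}u$. By 2.4, $q$ and $r$ are compatible. $\square_{2.5}$

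It remains to prove 2.1(b). For $b\in B$ and $M\in\Gamma_b$, the conditions $p$ with $b\in w^p$ and $M\le M^p_b$ are dense, by 2.4 and 2.3(2). So the generic unions $f_{bc}=\bigcup_pf^p_{bc}$ form a cocycle on the sets $X_b=\lambda^+$.

If $M\in\Gamma_b{\restriction}\Delta(b,c)$, then $f_{bc}M\le M^p_c$ for some $p$ in the generic filter. By symmetry, $f_{bc}$ maps $\Gamma_b{\restriction}\Delta(b,c)$ onto $\Gamma_c{\restriction}\Delta(b,c)$. Take for $h_b$ the permutations given by $\otimes$. $\square_{2.1}$

## §3 The consistency theorem

**3.1 Definition:** For an ideal $\Gamma$, let $\mathbb R(\Gamma)$ consist of the triples $r=(M,h,N)$ with $M\in\Gamma$, $N\in K$, $h$ lawful on $|M|$, and $hM\le N$. It is ordered coordinatewise. The ideal $\Gamma$ is *simple* if $\mathbb R(\Gamma)$ is good. The family $K$ is *simple* if all its ideals are.

**3.1A Remark:** The printed definition [Sh457, 4.2(2)] speaks only of $\Gamma\in K_{\rm md}$. In that form it holds in every family: embed each $N_\delta$ in $\Gamma$ over $M_\delta$, and press down on the part of the embedding below $\delta$. Yet it is used in [Sh457, 4.8] for other $\Gamma$, to obtain the chain condition. Definition 3.1 asks for that chain condition.

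Nothing is lost for $\Gamma\in K_{\rm md}$, since 3.3(b) and 4.1 need no simplicity there. The local condition used in [Sh457, §5] and in [DjSh614] is treated in 4.3. For $\lambda>\aleph_0$ we do not claim that a one-move version of the game would be enough.

**3.2 Claim:** $\mathbb R(\Gamma)$ is $\lambda$-complete and has size at most $\lambda^+$. It has $\lambda^+$ dense subsets such that any directed $G$ meeting them yields a lawful $h$ and $\Gamma'\in K_{\rm md}$ with $h\Gamma\subseteq\Gamma'$.

*Proof:* The size is given by (A1). Given a chain of conditions, bound its first coordinates in $\Gamma$ and its third coordinates in $K$, and apply (A5). This gives completeness.

Each of the following requirements on $r$ defines a dense set.

1. For $M\in\Gamma$: $M\le M^r$. Use (A5).
2. For $\beta<\lambda^+$: $\beta\in|N^r|$. Use (A6).
3. For $L\le L'$ in $K$: either no $r'\ge r$ has $L\le N^{r'}$, or $gL'\le N^r$ for some lawful $g$ fixing $|L|$ pointwise. Use (A5).
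4. For small $Y\subseteq\mathbb R(\Gamma)$: $r$ bounds $Y$ or is incompatible with a member of $Y$. Go through $Y$, using completeness.

Let $h=\bigcup_{r\in G}h^r$ and $\Gamma'=\{L:L\le N^r\text{ for some }r\in G\}$. By 4, $\Gamma'$ is an ideal. By 2 and 3, it lies in $K_{\rm md}$. By 1, $h\Gamma\subseteq\Gamma'$. $\square_{3.2}$

**3.3 Conclusion:** Assume $\chi=2^{\lambda^+}$. Let $\mathcal T\subseteq{}^{\lambda^+>}\lambda^+$ be closed under initial segments, with $\lambda^+$ nodes and $\chi$ branches of length $\lambda^+$. Then there is a $\lambda$-complete, $\lambda^+$-c.c. forcing $\mathbb P$ of size $\chi$ which forces the following.

**(a)** $2^\lambda=2^{\lambda^+}=\chi$.

**(b)** For every $\lambda$-approximation family $K$ there are at most $\lambda^{++}$ systems $\langle\Gamma^\zeta_t:t\in\mathcal T\rangle$ such that:

- ($\alpha$) $\Gamma^\zeta_t$ is the restriction to $\lambda({\rm lg}(t)+1)$ of a member of $K_{\rm md}$;
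- ($\beta$) $s\subseteq t$ implies $\Gamma^\zeta_s\subseteq\Gamma^\zeta_t$;
- ($\gamma$) each $\Gamma\in K_{\rm md}$ is mapped by a lawful permutation onto $\bigcup_{\xi<\lambda^+}\Gamma^\zeta_{b\restriction\xi}$, for some $\zeta$ and some branch $b$ of $\mathcal T$.

**(c)** If $\mathbb R$ is good and $|\mathbb R|\le\lambda^+$, then any $\lambda^+$ dense subsets of $\mathbb R$ are met by a directed set.

**(d)** Every simple ideal of a $\lambda$-approximation family $K$ is mapped into a member of $K_{\rm md}$ by a lawful map.

*Proof:* Fix $B\subseteq{}^{\lambda^+}\lambda^+$ of size $\chi$, containing $\chi$ branches of $\mathcal T$ and an extension of every node. A subset of $\lambda^+$ can code a forcing of size $\le\lambda^+$. It can also code an approximation family, meaning its order, its universes and the action of the small lawful maps.

Iterate with $(<\lambda)$-support in $\lambda^{++}$ rounds, each of length $\chi$. In each round, go through all subsets of $\lambda^+$ present at its start.

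- If the set codes a family $K$ with $K_{\rm md}\ne\emptyset$, use the forcing of 2.1. Choose the $\Gamma_b$ so that every current member of $K_{\rm md}$ occurs at a branch of $\mathcal T$.
- If it codes a forcing which is currently good, use that forcing.
- Otherwise add a Cohen subset of $\lambda$. We arrange that this case occurs $\chi$ times.

All iterands are good and have size $\le\chi$. By 1.6 and the usual count of names, every stage is good, may be taken of size $\le\chi$, and keeps $2^{\lambda^+}=\chi$. So the bookkeeping is possible, and (a) holds.

By the chain condition, every subset of $\lambda^+$ in the final model is present at the start of all sufficiently late rounds. Being an approximation family, and being a member of $K_{\rm md}$, are absolute between the stages, since no small sequences are added.

For (b), let $\zeta$ be a round in which 2.1 is applied to $K$. Put
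$$\Gamma^\zeta_t=(h_b\Gamma_b){\restriction}\lambda({\rm lg}(t)+1)\qquad\text{for any }b\in B\text{ extending }t.$$
By 2.1(b) this does not depend on $b$, so ($\alpha$) and ($\beta$) hold. Each $\Gamma\in K_{\rm md}$ is handled in some such round, which gives ($\gamma$).

For (c), take a round at whose start $\mathbb R$ and the dense sets are present. Let $W$ be the model in which $\mathbb R$ is examined during that round. It suffices to see that $\mathbb R$ is good in $W$. This is clear for $\lambda=\aleph_0$, and $\lambda$-completeness is clear in general.

For $\lambda>\aleph_0$, let $\mathbb P'\in W$ be the rest of the iteration, above a condition forcing that $\mathbb R$ is good. By 1.6 in $W$, $\mathbb P'*\check{\mathbb R}$ is good, and hence so is its dense subset $\mathbb P'\times\mathbb R$. Player I now wins the game on $\mathbb R$ by following his strategy for the product, pretending that II leaves the first coordinates unchanged.

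Clause (d) follows from (c) and 3.2. $\square_{3.3}$

**3.3A Remark:** As noted in [Sh457], $\chi$ can be arbitrarily large. Over a model of GCH, add $\chi=\chi^{\lambda^+}$ Cohen subsets to $\lambda^+$, and let $\mathcal T$ be ${}^{\lambda^+>}2$. In this extension $\diamondsuit(S)$ holds, so there is a club guessing sequence on $S$. It still guesses after forcing with $\mathbb P$, because every new club contains an old one.

## §4 Applications

In this section we work in the model of 3.3.

**4.1 Lemma:** Suppose that

- (A) $T$ is an inductive theory with amalgamation and joint embedding, and $|T|\le\lambda^+$; for example, $T$ is complete and eliminates quantifiers;
- (B) $K$ is a $\lambda$-approximation family whose members expand models of $T$, and $\le$ implies the submodel relation between these models; write $M_\Gamma$ for their union over an ideal $\Gamma$;
- (C) every model of $T$ of size $\lambda^+$ embeds in some $M_\Gamma$, where $\Gamma$ is simple or belongs to $K_{\rm md}$.

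Then

- (a) ${\rm univ}(\lambda^+,T)\le\lambda^{++}$;
- (b) some model of $T$ of size $\lambda^{++}$ embeds all models of $T$ of size $\lambda^+$.

*Proof:* Fix $\zeta$ and let $M_t=M_{\Gamma^\zeta_t}$. Go through $\mathcal T$ in a well-ordering which extends the tree order. We build an increasing continuous sequence of models of size $\le\lambda^+$, together with embeddings of the $M_t$ which increase along branches. Start with the model at the root. At any other node $t$, amalgamate $M_t$ with the current model over $\bigcup_{s\subsetneq t}M_s$.

The resulting model $M^\zeta$ has size $\lambda^+$ and embeds the union along each branch. By (C), 3.3(d) and 3.3(b), every model of size $\lambda^+$ embeds in some $M^\zeta$. This proves (a). Joint embedding, applied $\lambda^{++}$ times, gives (b). $\square_{4.1}$

The same proof applies to abstract elementary classes with amalgamation, joint embedding and Löwenheim–Skolem number $\le\lambda^+$.

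Call $K$ *smooth* if its members share a finitary vocabulary, $\le$ refines the substructure relation, and the union of a non-empty chain is its least upper bound.

**4.2 Observation:** Let $K$ be smooth and $\Gamma$ an ideal. In the game on $\mathbb R(\Gamma)$, let the announcement for $(M,h,N)$ at $\delta$ include $N{\restriction}\delta$ and $h{\restriction}\delta$. Let $E$ be the club of $\delta$ such that every $N$ played at an index below $\delta$ has universe inside $\delta$.

Suppose $\delta_1<\delta_2$ in $E\cap S$ always receive equal announcements. Let $(M_\ell,h_\ell,N_\ell)$ be the union of the chain played at $\delta_\ell$. It is a condition, and
$$|N_1|\subseteq\delta_2,\qquad N_0:=N_1{\restriction}\delta_1=N_2{\restriction}\delta_2,\qquad h_1{\restriction}\delta_1=h_2{\restriction}\delta_2 .$$
Hence $h_1\cup h_2$ is lawful. Renaming $N_1$ and $N_2$ by one lawful permutation, we may assume that $h_1$ and $h_2$ are identity maps. Then
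$$|N_1|\cap|N_2|=|N_0|,\qquad |M_1|\cap|N_0|=|M_2|\cap|N_0| .$$
Call such a pair of conditions *twins*. If all twins are compatible, then $\Gamma$ is simple.

The next claim is not needed for 4.4 or 4.5. It covers the local condition of [Sh457, 4.2(2)($*$),($**$)], which in [DjSh614] is called workability.

**4.3 Claim:** Let $K$ be smooth, with at most $\lambda$ isomorphism types (automatic if the vocabulary is small). An ideal $\Gamma$ is simple if it has the following property.

$(*)$ Let $\delta_1<\delta_2$ be in $S$, $M_\ell\in\Gamma$, $M_\ell\le N_\ell$, $|N_1|\subseteq\delta_2$ and $N_0=N_1{\restriction}\delta_1=N_2{\restriction}\delta_2$. Suppose some isomorphism from $N_1$ onto $N_2$ over $N_0$ takes $M_1$ onto $M_2$. Then there are $M\in\Gamma$ bounding $M_1,M_2$, some $N\ge M$, and lawful maps $g_\ell$ on $|N_\ell|$ which fix $|M_\ell|$ pointwise, agree on $|N_0|$, and satisfy $g_\ell N_\ell\le N$.

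*Proof:* In each move, I lists $|N|$, extending his previous list at $\delta$. He also announces the entries below $\delta$ with their positions, and the isomorphism type of $(N,hM)$ with this list. The isomorphisms given by the lists cohere, so twins satisfy the hypothesis of $(*)$. Extend $g_1\cup g_2$ to a lawful permutation $g$. Then $(M,\,g^{-1}{\restriction}|M|,\,g^{-1}N)$ bounds both twins. $\square_{4.3}$

Each of the two families below consists of all small structures on subsets of $\lambda^+$ obeying certain constraints, ordered as substructures. Every pair of points carries an ordinal *label*. Labels belong to the vocabulary, so lawful maps move the points and leave the labels alone. The *free amalgam* of two structures which agree on their intersection is their union, each new pair getting label $0$ and no edge.

In both families the constraints involve at most three points and their blocks, allow only $\lambda$ labels on any bounded set, and are preserved by free amalgams. Such a family is a smooth approximation family:

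- (A1)–(A3) and (A6) are immediate.
- For (A4), freely amalgamate $\bigcup C$ and $\bigcup_\delta L_\delta$.
- For (A5), choose $h'$ so that $h'M$ meets $N$ only in $h[|C|]$, and freely amalgamate.

For twins in such a family, let $M\in\Gamma$ be the structure on $|M_1|\cup|M_2|$ induced by a bound of $M_1,M_2$ in $\Gamma$. Since $|M|\cap|N_\ell|=|M_\ell|$, the structures $N_1,N_2,M$ agree on their overlaps. Let $N^*$ be their union, the remaining pairs getting label $0$ and no edge. If $N^*\in K$, then $(M,{\rm id},N^*)$ bounds the twins.

**4.4 Lemma:** The conclusions of 4.1 hold for $T_{\rm feq}$ and for its model completion $T^*_{\rm feq}$.

*Proof:* Let $T_0$ be their common universal part. It says that $P,Q$ partition the universe, and that $E_x$ is an equivalence relation on $Q$ for each $x\in P$. This theory has amalgamation and joint embedding. Its infinite models extend to models of $T^*_{\rm feq}$ of the same size, and embeddings between the latter are elementary. So it suffices to treat $T_0$.

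A member of $K$ is a small set, partitioned into $P$ and $Q$, with labels $F(x,y)<y+\lambda$ on all ordered pairs. There are no other constraints. It yields a model of $T_0$ by putting, for $x\in P$ and $y,z\in Q$,
$$y\,E_x\,z\iff F(x,y)=F(x,z).$$
Clearly $N^*\in K$ for all twins, so $K$ is simple.

Given a model of $T_0$ on $\lambda^+$, let $F(x,y)$ be the least member of the $E_x$-class of $y$ when $x\in P$ and $y\in Q$, and $0$ otherwise. The small substructures form an ideal $\Gamma$, and $M_\Gamma$ is the given model. $\square_{4.4}$

**4.5 Lemma:** The conclusions of 4.1 hold for triangle-free graphs.

*Proof:* This theory is universal and has amalgamation and joint embedding. A member of $K$ is a small graph with symmetric labels
$$\rho(a,b)\le\min({\rm bl}(a),{\rm bl}(b)),$$
where $a=b$ is allowed, which contains no *violation*. A violation is a triangle, or a pair $a,b$ together with a common neighbour $c$ such that ${\rm bl}(c)<\rho(a,b)$.

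Any two distinct points of a violation are *linked*, meaning that they are adjacent or have a positive label. So free amalgams create no violations.

Let $H$ be a triangle-free graph on $\lambda^+$. Let $d(a,b)$ be the least common neighbour of $a$ and $b$, if there is one. Put
$$\rho(a,b)=\min\big({\rm bl}(a),{\rm bl}(b),{\rm bl}(d(a,b))\big),$$
omitting the last term if it is undefined. The small substructures of $(H,\rho)$ form an ideal $\Gamma$ with $M_\Gamma=H$. We show that $\Gamma$ is simple.

For a condition $(M,h,N)$ at $\delta$, player I lists $|M|\setminus\delta$ as $\langle a_i:i<\theta\rangle$. In addition to the data of 4.2, he announces $\theta$ and the sets
$$\{(c,i):c\in|N|\cap\delta\text{ is adjacent to }h(a_i)\},\qquad\{(i,j,d):d=d(a_i,a_j)<\delta\}.$$

Suppose that for some twins $N^*$ contains a violation. It lies in none of $N_1,N_2,M$. A linked pair with one point in $|N_1|\setminus|N_0|$ and the other in $|N_2|\setminus|N_0|$ must lie in $M$. So the violation consists of three points
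$$a\in|M_1|\setminus|N_0|,\qquad a'\in|M_2|\setminus|N_0|,\qquad c\in|N_0|.$$
The point $c$ is in the lowest block of the three. Hence, in either kind of violation, $c$ is adjacent to both $a$ and $a'$.

Take a move by which all three points have appeared. Let $\langle a_i\rangle$ and $\langle a'_i\rangle$ be the lists of that move at $\delta_1$ and $\delta_2$, and say $a=a_i$ and $a'=a'_j$. Since $c$ is adjacent to $a'_j$, the announcements show that it is adjacent to $a_j$. So in $N_1$ we have
$$\rho(a_i,a_j)\le{\rm bl}(c)<\min({\rm bl}(a_i),{\rm bl}(a_j)).$$
By the definition of $\rho$ on $H$, the point $d=d(a_i,a_j)$ exists and ${\rm bl}(d)\le{\rm bl}(c)$. In particular $d<\delta_1$, so the announcements give $d=d(a'_i,a'_j)$.

Thus $d$ is a common neighbour of $a$ and $a'$ in $H$. Therefore $a$ and $a'$ are not adjacent, and $\rho(a,a')\le{\rm bl}(d)\le{\rm bl}(c)$. This excludes both kinds of violation. $\square_{4.5}$

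**4.6 Discussion:** The common neighbour argument at the end of 4.5 is Shelah's, from [Sh457, 5.3]. The labels $F$ and $\rho$ record the information which his orderings are designed to preserve. With labels, approximations need not be closed under witnesses, so $\lambda=\aleph_0$ requires no separate treatment. The smallness of $\mathcal T$ plays no part in §2; its purpose is to bound the size of $M^\zeta$ in 4.1.
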